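\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hb}{h_\bullet}
\newcommand{\hw}{h_\circ}
\newcommand{\ha}{h_\ast}
\newcommand{\bl}{\mathord{\bullet}}
\newcommand{\wh}{\mathord{\circ}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Enumeration of planar hypermaps with alternating faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider a planar map in which every edge has a black side and a
  white side, and call a face alternating if the two colors alternate
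  along it. Bouttier and Carrance showed that constellations with a
  single alternating face, the boundary, have an algebraic generating
  function with a rational parametrization. We solve the problem with
  an unlimited number of alternating faces, and with arbitrary
  degree-dependent weights on black, white and alternating faces.

  If these faces have maximal degrees $a$, $b$ and $2e$, then the
  generating function is algebraic when $1/a+1/b+1/e>1$. Otherwise it
  is not D-finite, but it is still differentially algebraic in all its
  variables.

  For constellations, we also determine in which cases a rational
  parametrization survives, and we give it explicitly for Eulerian
  triangulations with alternating quadrangles.
\end{abstract}

\section{Introduction}

\paragraph{Context and motivations.}
Hypermaps, that is maps whose faces are properly colored in black and
white, are the combinatorial objects behind the two-matrix model and
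the Ising model on random maps~\cite[Chapter~8]{eynard}. A boundary
face may be in contact with both colors. Bouttier and
Carrance~\cite{BC} studied the case where the colors alternate along
the boundary. Their main theorem says that, for $m$-constellations
with bounded degrees, the generating function is algebraic and has an
explicit rational parametrization. They also sketched why algebraicity
holds for all hypermaps with bounded degrees. This was proved in
detail by Baillard, Carrance and Eynard~\cite{BCE}, who moreover
parametrized the case of symmetric Ising quadrangulations. More
recently, Bouttier, Eynard and Lejeune~\cite{BEL} studied a boundary
with any given number of color changes, and Chebasov~\cite{Che} found
a parametrization for constellations with two alternating boundaries.

In these works, the number of faces which are not monochromatic is
fixed. Here we allow any number of alternating faces, with weights
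depending on their degrees, and we ask what remains of the theorem
of~\cite{BC}. In matrix language, the potential becomes
$V_1(M_1)+V_2(M_2)+V_3(M_1M_2)$, where $V_3$ is no longer linear. Such
integrals can be attacked by character expansion~\cite{Kaz}. The
quartic $ABAB$ model was solved in this way, through a saddle point
ansatz and in terms of elliptic functions, by Kazakov and
Zinn-Justin~\cite{KZ,ZJ}. We are not aware of a published solution for
general degrees.

We start from the peeling recursion of~\cite{BC}, which we read as an
intertwining relation between two Toeplitz operators. This leads to
closed equations for three disk series. We then continue their inverse
functions analytically, and find that the monodromy is governed by the
Coxeter group of a tree with three legs. Some ingredients have known
counterparts. Products over sheets such as~\eqref{eq:prod} below appear
in the character method of Kazakov, Staudacher and Wynter~\cite{KSW}.
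Our central reflection has the same form as the action of middle
convolution on local monodromy data~\cite{Katz}. Weyl groups were used
by Borot and Eynard~\cite{BE} to study the algebraicity of another
matrix model.

\paragraph{Main results.}
We consider planar maps with a \emph{boundary}, which is a
distinguished face carrying a root corner. The other faces are
\emph{inner}. We color the two sides of every edge, one in black and
one in white, so that each face carries a cyclic word on
$\{\bl,\wh\}$. The face is \emph{black}, \emph{white} or
\emph{alternating} if this word is $\bl^i$, $\wh^i$ or $(\bl\wh)^i$
respectively. A \emph{hypermap with alternating faces} is such a
colored map in which every inner face is of one of these three kinds.
Its \emph{boundary condition} is the word read along the boundary from
the root corner.

Fix positive integers $a,b,e$. We give a weight $t$ to each vertex,
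$p_i$ to each black inner face of degree $i\leq a$, $q_i$ to each white
inner face of degree $i\leq b$, and $g_i$ to each alternating inner
face of degree $2i\leq 2e$. Larger inner faces are forbidden. Let
$\tau(\mathsf u)\in\Q[t][[p,q,g]]$ be the generating function for the
boundary condition $\mathsf u$, with $\tau(\emptyset)=t$, and set
\begin{equation}
  A_r:=\tau\big((\wh\bl)^r\big),\qquad A(w):=\sum_{r\geq0}A_rw^{r+1}.
\end{equation}
For $g=0$ this is the series of~\cite{BC,BCE}. We put
$\kappa:=\delta_{e,1}-g_e$. Given a small $\varepsilon>0$, we call
complex weights \emph{admissible} if
\begin{equation}
  |t-1|,\ |p_i|,\ |q_i|,\ |g_i|<\varepsilon\qquad\text{and}\qquad p_aq_b\kappa\neq0 .
\end{equation}
The last condition only says that $a,b,e$ are the true degrees.

\begin{thm}
  \label{thm:main}
  Let $a,b,e$ be any positive integers.
  \begin{enumerate}
  \item[(i)] If $\frac1a+\frac1b+\frac1e>1$, then $A(w)$ is algebraic
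    over $\Q(t,p,q,g,w)$.
  \item[(ii)] If $\frac1a+\frac1b+\frac1e\leq1$, then $A(w)$ is not
    D-finite in $w$: it satisfies no nontrivial linear differential
    equation in $w$ with polynomial coefficients.
  \item[(iii)] In both cases, $A(w)$ and every $A_r$ satisfy a
    nontrivial polynomial differential equation in each of their
    variables.
  \item[(iv)] There is $\varepsilon=\varepsilon(a,b,e)>0$ such that,
    for every choice of admissible weights, the function $A(w)$ is
    algebraic in case (i) and not D-finite in case (ii). It always
    admits a parametrization
    \begin{equation}
      \label{eq:param}
      A(w(h))=1-h\,w(h)-\sum_{i=1}^e g_i\,w(h)^{1-i},
    \end{equation}
    where $w'(h)/w(h)$ solves a Fuchsian linear differential equation
    of order at most $a+b+e-1$.
  \end{enumerate}
\end{thm}

The algebraicity results of~\cite{BC,BCE} are the case $e=1$ of (i).
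Note that (iv) has no genericity assumption. As for the size of the
weights, Euler's relation shows that $A(w)$ is unchanged by
\begin{equation}
  \label{eq:scaling}
  (t,p_i,q_i,g_i,w)\mapsto(1,\ t^{i/2-1}p_i,\ t^{i/2-1}q_i,\ t^{i-1}g_i,\ tw).
\end{equation}
Thus, if there are no faces of degree one or two, (iv) applies to
arbitrary complex face weights as soon as $t\neq0$ is small.

Theorem~\ref{thm:main} comes from a closed system of equations. Let
$W_k:=\tau(\bl^k)$, $\tilde W_k:=\tau(\wh^k)$ and
\begin{gather}
  \hb(x):=\sum_{i=1}^ap_ix^i+\sum_{k\geq0}\frac{W_k}{x^k},\qquad
  \hw(y):=\sum_{i=1}^bq_iy^i+\sum_{k\geq0}\frac{\tilde W_k}{y^k},\\
  \ha(c):=c-\sum_{i=1}^eg_ic^i-\sum_{r\geq0}\frac{A_r}{c^r},\qquad
  G(h):=h\exp\left(-[c^0]\log\frac{\ha(c)-h}{c}\right).
\end{gather}
The logarithm is expanded in $c^{-1}$ and in the face weights.

\begin{thm}
  \label{thm:eqs}
  As formal series in the face weights, we have
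  \begin{gather}
    [x^0]\,\hb(x)^n=[y^0]\,\hw(y)^n=-[c^0]\,\ha(c)^n\qquad\text{for all }n\geq1,\label{eq:E1}\\
    \hw\left(\frac{G(\hb(x))}{x}\right)=\hb(x).\label{eq:E2}
  \end{gather}
  These equations determine the $W_k$, $\tilde W_k$ and $A_r$ order by order.
\end{thm}

We now specialize to \emph{$m$-constellations with alternating faces},
for $m\geq2$. This means that $a=m$, $b=md$, and that $p_i=q_i=0$
unless $m$ divides $i$.

\begin{thm}
  \label{thm:const}
  For $m$-constellations with alternating faces and admissible
  weights, $A(w)$ is algebraic if and only if $e=1$ or $(m,d,e)$ is of
  the form
  \[
    (2,1,e),\qquad(2,d,2),\qquad(2,2,3)\qquad\text{or}\qquad(3,1,2).
  \]
  For a dense open set of such weights, $A(w)$ admits a rational
  parametrization if and only if $e=1$ or $(m,d,e)$ is of the form
  $(2,1,e)$, $(2,2,2)$ or $(3,1,2)$.
\end{thm}

The last case extends the Eulerian triangulations
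of~\cite[Corollary~1]{BC}.

\begin{thm}
  \label{thm:tri}
  Consider Eulerian triangulations with alternating quadrangles: take
  $p_3=q_3=1$, $g_2=g$, and all other face weights zero. Let
  $U=1+O(t)$ and $V=t+O(t^2)$ be the series in $\Q[g][[t]]$ such that
  \begin{equation}
    \label{eq:UV}
    \begin{split}
      (1+3gV)\,U&=1+2gV^2(1-g^2V^2),\\
      t&=VU^2-2V^2(1-gV)(1-2g^2V^2)\,U-2gV^4(1-2g^4V^4).
    \end{split}
  \end{equation}
  Set $\mu:=2(1+2gV)U-1$ and
  \[
    D(s):=1-g^2V^4s+\frac{UVs}{1+gV^3s},\qquad \ell(s):=\frac{(1+V^2s)D(s)}{s}.
  \]
  Then we have the rational parametrization
  \begin{equation}
    \label{eq:tri}
    A(w(s))=1-\frac g{w(s)}-w(s)\,\ell(s)\big(\mu-g\ell(s)\big),\qquad
    w(s):=\frac{s(1+V^2s)}{D(s)^2(1+g^2V^4s)^3}.
  \end{equation}
\end{thm}

For $g=0$ we get $U=1$, $t=V-2V^2$, and the formulas of~\cite{BC}. In
general we have $A_1=t^2+(1+2g)t^3+(3+10g+9g^2)t^4+\cdots$, where the
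top coefficients in $g$ count rooted quadrangulations.

\paragraph{Outline.}
Section~\ref{sec:rem} recalls some facts on walks and Toeplitz
matrices. Section~\ref{sec:eqs} proves Theorem~\ref{thm:eqs}. In
Section~\ref{sec:cont} we describe the analytic continuation of the
solution, and in Section~\ref{sec:dich} we deduce parts (i), (ii) and
(iv) of Theorem~\ref{thm:main}. Sections~\ref{sec:const}
and~\ref{sec:tri} prove Theorems~\ref{thm:const} and~\ref{thm:tri}, and
Section~\ref{sec:conc} lists some open questions.
Appendix~\ref{sec:rigid} contains a rigidity lemma, from which part
(iii) is derived in Appendix~\ref{sec:dalg}.

\section{Reminders on walks and Toeplitz matrices}
\label{sec:rem}

Let $f=\sum f_kx^k$ be a formal Laurent series in $x^{-1}$ over a
$\Q$-algebra. We regard $f_k$ as the weight of a step $k$ for a walk on
$\mathbb Z$. An \emph{excursion} is a walk from $0$ to $0$ which stays
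nonnegative. Let $E_f(z)$ count excursions by their number of steps.
Then $1-1/E_f$ counts the nonempty excursions which are positive except
at their endpoints.

\begin{prop}[Spitzer's identity, see~\cite{Spitzer,BF}]
  \label{prop:spitzer}
  We have $\log E_f(z)=\sum_{n\geq1}\frac{z^n}n[x^0]f(x)^n$.
\end{prop}

In the analytic setting, constant terms of logarithms are computed as follows.

\begin{lem}
  \label{lem:zeros}
  Let $f$ be holomorphic for $|x|\geq r$, with $|f-1|<1$ on the circle
  $|x|=r$, and $f(x)\sim f_nx^n$ at infinity. Then $f$ has $n$ zeros
  $x_1,\ldots,x_n$ outside the circle, and the exponential of the mean
  of $\log f$ on the circle is $f_n\prod_i(-x_i)$.
\end{lem}

\begin{proof}
  The number of zeros is given by the argument principle. Write
  $f=f_n\prod(-x_i)\cdot\prod(1-x/x_i)\cdot f_-$, where $f_-$ has no
  zero outside the circle and $f_-(\infty)=1$. The last two factors
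  have logarithms of mean zero.
\end{proof}

For a Laurent polynomial $f$, let $T_f$ be the operator
$\varphi\mapsto[f\varphi]_{\geq0}$ on polynomials, where the bracket
keeps the nonnegative powers of $x$. In the monomial basis it is a band
matrix. Call a matrix \emph{finite} if it has finitely many nonzero
entries. Finite matrices form an ideal among band matrices, and the
commutator of a finite matrix with a band matrix has trace zero. We
need the simplest case of the Helton--Howe formula~\cite{HH}. Here
$\Res$ is the coefficient of $x^{-1}dx$.

\begin{prop}
  \label{prop:HH}
  The matrix $T_{fk}-T_fT_k$ is finite, and $\tr(T_fT_k-T_kT_f)=\Res f\,dk$.
\end{prop}

\begin{proof}
  The $(i,j)$ entry of $T_{fk}-T_fT_k$ is $\sum_{n<0}f_{i-n}k_{n-j}$.
  So this matrix is finite, with trace $\sum_{n\geq1}nf_nk_{-n}$.
  Exchange $f$ and $k$, and subtract.
\end{proof}

\section{Functional equations for hypermaps with alternating faces}
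\label{sec:eqs}

In this section we prove Theorem~\ref{thm:eqs}. We write
$\mathcal R\{x\}:=\Q[t,x][[p,q,g]]$, and we denote by $\m$ the ideal
generated by the face weights. A map has as many black sides as white
sides. Hence the maps counted by $W_k$ or $\tilde W_k$ have at least
$k/\max(a,b)$ inner faces. Therefore $\hb$ and $\hw$ are Laurent
polynomials modulo any power of $\m$, and are equal to $t$ modulo $\m$.

\paragraph{Peeling.}
For $i,j,l\geq0$ set
\[
  N_l(x^i,c^j):=\tau\big(\bl^i(\bl\wh)^j\wh^l\big).
\]
When $j\geq1$ we also allow $i=-1$, which means that the first letter
of $(\bl\wh)^j$ is deleted. We extend $N_l$ by bilinearity and
$\m$-adic continuity. For $f\in\mathcal R\{x\}$ and
$k\in\mathcal R\{c\}$, the definitions and the invariance of $\tau$
under cyclic shifts give
\begin{equation}
  \label{eq:Nbasic}
  N_{l+1}(f,1)=N_l(f/x,c),\qquad N_0(f,1)=[x^0]\hb f,\qquad N_0(1,k)=-[c^0]\ha k .
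\end{equation}
The following extends~\cite[Lemma~1]{BC}.

\begin{lem}
  \label{lem:peel}
  For $f\in x^{-1}\mathcal R\{x\}$, $k\in\mathcal R\{c\}$ and $l\geq0$, we have
  \[
    N_l\big(f,[\ha k]_{\geq1}\big)=N_l\big([\hb f]_{\geq0},k\big).
  \]
\end{lem}

\begin{proof}
  For $f=x^i$ and $k=c^j$ the identity reads
  \begin{multline*}
    N_l(x^i,c^{j+1})=\sum_np_nN_l(x^{i+n},c^j)+\sum_ng_nN_l(x^i,c^{j+n})\\
    +\sum_{n=0}^iW_nN_l(x^{i-n},c^j)+\sum_{n=0}^{j-1}A_nN_l(x^i,c^{j-n}).
  \end{multline*}
  The left-hand side counts maps with boundary condition
  $\bl^{i+1}\,\wh\,(\bl\wh)^j\wh^l$. Remove the edge which carries the
  first letter $\wh$. Its black side may belong to a black inner face
  of degree $n$, or to an alternating inner face of degree $2n$. The
  letter is then replaced by $\bl^{n-1}$ or by $\wh(\bl\wh)^{n-1}$,
  which gives the first two sums. Otherwise the black side is a letter
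  of the boundary, in the block $\bl^{i+1}$ or in the block
  $(\bl\wh)^j$. The map then splits in two, and one part has boundary
  condition $\bl^n$ or $(\bl\wh)^n$. This gives the last two sums. In
  each case the operation is reversible.
\end{proof}

Define $Tf:=[\hb f]_{\geq0}$ on $\mathcal R\{x\}$ and
$Sk:=[\ha k]_{\geq1}$ on $\mathcal R\{c\}$. By the lemma,
$N_l(Tf,k)=N_l(f,Sk)$.

\paragraph{The first equation.}
We have $N_0(T^n1,1)=N_0(1,S^n1)$. By~\eqref{eq:Nbasic}, the left-hand
side counts excursions with $n+1$ steps for the step weights $\hb$. The
right-hand side is minus the weight of the excursions with $n+1$ steps
for $\ha$ which are positive except at their endpoints. Hence
$E_{\hb}-1=1/E_{\ha}-1$. The same holds with $\hw$ in place of $\hb$,
by exchanging the roles of the colors. Now~\eqref{eq:E1} follows from
Proposition~\ref{prop:spitzer}.

\paragraph{The second equation.}
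Splitting the logarithm into negative, zero and positive powers of $c$,
we factor $(\ha(c)-h)/c=F_-\,F(h)\,F_+$. Then
$F(h)\in1+\m\mathcal R\{h\}$ and $G(h)=h/F(h)$.

\begin{lem}
  \label{lem:G}
  We have $G(S)1=c$.
\end{lem}

\begin{proof}
  Modulo $\m$, $S^j1$ is a monic polynomial of degree $j$. So
  $\phi\mapsto\phi(S)1$ is a bijection from $\mathcal R\{h\}$ to
  $\mathcal R\{c\}$. Let $\phi_j(h)$ be the preimage of $c^j$, and
  $\Phi:=\sum_{j\geq1}\phi_j(h)c^{-j}$. For $j\geq0$, the preimage of
  $Sc^j$ is equal both to $h\phi_j$ and to $[c^{-j}]\Phi\ha$. As
  $\phi_0=1$, this says that $\Phi\cdot(\ha-h)$ has no negative power
  of $c$, and has constant term $h$. The same is true of its quotient
  by $F_+$, which is $c\,\Phi F_-F$. The constant term of the latter is
  $\phi_1F$, so $\phi_1=G$.
\end{proof}

Let $R:=F(T)^{-1}T_{\hb/x}$, an operator on $\mathcal R\{x\}$.
By~\eqref{eq:Nbasic} and Lemmas~\ref{lem:peel} and~\ref{lem:G},
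\[
  N_{l+1}(f,1)=N_l\big(f/x,\,SF(S)^{-1}1\big)=N_l\big(T_{\hb/x}f,\,F(S)^{-1}1\big)=N_l(Rf,1).
\]
Writing $\langle f\rangle:=[x^0]\hb f$, we get
$\tilde W_l=\langle R^l1\rangle$. Next, we have
$T_{\hb/x}f=(Tf-\langle f\rangle)/x$, hence
$TT_{\hb/x}f=T_{\hb/x}(Tf-\langle f\rangle)$, and so
\[
  (RT-TR)f=\langle f\rangle\,R1 .
\]
This commutator has rank one, so the Leibniz rule gives
$\tr(R^lT-TR^l)=l\langle R^l1\rangle=l\tilde W_l$.

On the other hand, set $y(x):=G(\hb(x))/x$ and work modulo any power of
$\m$. By Proposition~\ref{prop:HH}, $R^l$ differs from $T_{y^l}$ by a
finite matrix, so the same trace equals $\Res y^l\,d\hb$. Integrating
by parts, we obtain
\begin{equation}
  \label{eq:Wres}
  \tilde W_l=-\Res\hb\,y^{l-1}dy
\end{equation}
for $l\geq1$. From now on we invert $t$. Then~\eqref{eq:Wres} also
holds for $l=0$. Indeed $-\hb\,dy/y=\hb\,dx/x-\hb\,d\log G(\hb)$, and
the last form is the differential of a power series in $\hb-t$.

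Since $y(x)\equiv t/x$ modulo $\m$, we can expand $\hb(x)$ in integer
powers of $y(x)$, and we have $\Res y^{n-1}dy=-\delta_{n,0}$.
Thus~\eqref{eq:Wres} means that
\[
  \hw(y(x))-\hb(x)=\Delta(y(x)),
\]
where the series $\Delta$ has only positive powers. Exchanging the
colors, and setting $x(y):=G(\hw(y))/y$, we have likewise
$\hb(x(y))-\hw(y)=\tilde\Delta(x(y))$, where $\tilde\Delta$ has only
positive powers.

Suppose that $\Delta$ and $\tilde\Delta$ vanish modulo $\m^n$, which is
the case for $n=1$. Then $x(y(x))\equiv x$ modulo $\m^n$. As
$\hb-t\in\m$, we get $\hb(x(y(x)))\equiv\hb(x)$ modulo $\m^{n+1}$.
Adding the two relations at $y=y(x)$ then gives
$\Delta(t/x)+\tilde\Delta(x)\equiv0$ modulo $\m^{n+1}$. The two terms
involve different powers of $x$, so both vanish modulo $\m^{n+1}$. By
induction $\Delta=0$, which is~\eqref{eq:E2}.

\paragraph{Uniqueness.}
Suppose that all the unknowns are determined modulo $\m^n$, with
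$n\geq1$. Then~\eqref{eq:E2} determines
$\sum_{k\geq1}\tilde W_k(x/t)^k-\sum_{k\geq1}W_kx^{-k}$, hence each
$W_k$ and $\tilde W_k$, modulo $\m^{n+1}$. Furthermore,
$[c^0]\ha^{r+1}$ is the sum of $-(r+1)A_r$, of a polynomial in
$A_0,\ldots,A_{r-1}$, and of terms divisible by some $g_i$.
So~\eqref{eq:E1} determines the $A_r$ modulo $\m^{n+1}$. This last step
also works for $n=0$, where $\hb\equiv\hw\equiv t$, and starts the
induction. Theorem~\ref{thm:eqs} is proved.

\section{Analytic continuation}
\label{sec:cont}

\paragraph{Convergence.}
There are at most $12^k$ rooted planar maps with $k$ edges. Each has
$2^k$ colorings and at most $k+1$ vertices. Hence the maps with $n$
inner faces contribute at most $2\cdot7^{|\mathsf u|}(C\varepsilon)^n$
to $\tau(\mathsf u)$, where $C=7^{\max(a,b,2e)}$. We fix the constant
$L:=e(8a+1000)$, whose value matters only in Appendix~\ref{sec:rigid},
and we set
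\[
  \Omega_0:=\{|h|<2L\},\qquad\Omega_\infty:=\{|h|>200\}.
\]
For $\varepsilon$ small enough, we obtain the following.
\begin{itemize}
\item We have $|A_r|\leq4\cdot49^r$, so $\ha$ converges for
  $|c|\geq100$. For $100\leq|c|\leq8L$ we have $|\ha(c)-c|<10$ and
  $|\ha'(c)-1|<1$.
\item The series $\hb$ and $\hw$ converge for $|x|\geq1/(4L)$. As
  $\varepsilon\to0$, they tend to $1$ uniformly on
  $1/(4L)\leq|x|\leq4L$.
\item For $h\in\Omega_0$, $\log F(h)$ is the mean of
  $\log((\ha(c)-h)/c)$ on $|c|=8L$. So $F$ is holomorphic without zeros
  on $\Omega_0$. It equals $1$ for $g=0$, and tends to $1$ as
  $\varepsilon\to0$.
\end{itemize}
All these functions are holomorphic in the weights, so the identities
of Theorem~\ref{thm:eqs} hold between them. We now fix admissible
weights.

\paragraph{Three families of roots.}
Let $h\in\Omega_\infty$. By Lemma~\ref{lem:zeros}, the equation
$\hb(x)=h$ has $a$ roots $x_i$ in $|x|>1$, the equation $\hw(y)=h$ has
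$b$ roots $y_j$ in $|y|>1$, and the equation $\ha(c)=h$ has $e$ roots
$c_k=1/w_k$ in $|c|>100$. Put $\Pi(h):=1/E_{\hb}(1/h)$, which is
holomorphic on $\Omega_\infty$ and equal to $1$ at infinity. Applied to
$1-\hb/h$, $1-\hw/h$ and $1-\ha/h$, the lemma turns~\eqref{eq:E1} into
\begin{equation}
  \label{eq:prod}
  \Pi=-\frac{p_a}h\prod_{i=1}^a(-x_i)=-\frac{q_b}h\prod_{j=1}^b(-y_j)=-\frac h\kappa\prod_{k=1}^e(-w_k).
\end{equation}
For $h\in\Omega_0$, we apply it to $(\ha-h)/c$. There are $e-1$ roots
in $|c|>8L$, which we label $c_2,\ldots,c_e$, and
\begin{equation}
  \label{eq:Gprod}
  G=\frac h\kappa\prod_{k=2}^e(-w_k),\qquad\text{so that}\qquad
  G=\frac\Pi{w_1}\quad\text{on }\Omega_0\cap\Omega_\infty .
\end{equation}

\paragraph{A sphere.}
The map $y(x)=G(\hb(x))/x$ is close to $1/x$, hence injective near the
closure of the annulus $\mathcal A=\{1/(2L)<|x|<2L\}$. We use it to glue
two disks along $\mathcal A$. The \emph{black} disk is
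$\{|x|>1/(2L)\}\cup\{\infty\}$. The \emph{white} disk is the union of
$y(\mathcal A)$ and of the component of its complement which contains
$y=\infty$. The result is a Riemann sphere $\Sigma$.

By~\eqref{eq:E2}, $\hb$ and $\hw$ define a single meromorphic function
$h_\Sigma$ on $\Sigma$, with two poles, of orders $a$ and $b$. We may
assume that $|h_\Sigma-1|<1/2$ on $\mathcal A$. So, if $|h-1|>1/2$, the
fiber of $h$ consists of $a$ \emph{black points} and $b$ \emph{white
  points}, on the two sides of $\mathcal A$. The relation
$xy=G(h_\Sigma)$ extends $x$ to a holomorphic function on
$h_\Sigma^{-1}(\Omega_0)$, whose zeros all lie above $h=0$.

Let $\mathcal B$ be the set of finite critical values of $h_\Sigma$ and
of $\ha$ on $|c|>100$. Away from their poles, the first function has
$a+b$ critical points, and the second has $e-1$ by
Lemma~\ref{lem:zeros}. Hence
\begin{equation}
  \label{eq:count}
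  |\mathcal B|\leq a+b+e-1 .
\end{equation}

\paragraph{The monodromy.}
Fix a base point $h_0\in(\Omega_0\cap\Omega_\infty)\setminus\mathcal B$,
and consider the vector of germs
\[
  Z:=(x_1,\ldots,x_a;\ y_1,\ldots,y_b;\ w_1,\ldots,w_e;\ \Pi).
\]
Let $\mathcal W$ be the group of monomial transformations of such
vectors generated by the permutations within each of the three
families, and by the involution
\begin{equation}
  \label{eq:refl}
  \mathsf r:\ (x_1,y_1,w_1,\Pi)\mapsto(\lambda x_1,\lambda y_1,\lambda w_1,\lambda\Pi),
  \qquad\lambda:=\frac\Pi{x_1y_1w_1},
\end{equation}
which fixes the other entries.

\begin{prop}
  \label{prop:mono}
  The germ $Z$ continues along every path in $\C^*\setminus\mathcal B$,
  and its branches at $h_0$ are the $\gamma Z$ for $\gamma$ in a
  subgroup $\Gamma$ of $\mathcal W$. Each branch of each entry has a
  convergent Puiseux expansion at every point of $\C\cup\{\infty\}$. It
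  has no zero or pole except above $0$ and $\infty$.
\end{prop}

\begin{proof}
  Call a loop at $h_0$ \emph{outer} if it stays in $\Omega_\infty$, and
  \emph{inner} if it stays in $\Omega_0$. Such loops generate the
  fundamental group of $\C^*\setminus\mathcal B$. An outer loop fixes
  $\Pi$ and permutes each family. For inner loops we use instead the
  quantities
  \begin{equation}
    \label{eq:inner}
    x_1,\ldots,x_a,\ \frac G{y_1},\ldots,\frac G{y_b};\qquad w_2,\ldots,w_e;\qquad
    G=\frac\Pi{w_1};\qquad\frac\Pi{x_1\cdots x_a},
  \end{equation}
  which are related to $Z$ by an invertible monomial change of
  variables. The first $a+b$ are the values of $x$ on the fiber of
  $h_\Sigma$, so an inner loop permutes them. It also permutes
  $w_2,\ldots,w_e$. It fixes the last two quantities, which are $G(h)$
  and $\pm p_a/h$.

  In the variables~\eqref{eq:inner}, $\mathsf r$ exchanges $x_1$ and
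  $G/y_1$ and fixes everything else. Together with the permutations of
  the $x_i$ and of the $y_j$, it generates all permutations of the
  first $a+b$ variables. So inner loops also act by elements of
  $\mathcal W$.

  Analytic continuation commutes with monomial transformations. This
  proves the first statement, $\Gamma$ being generated by the elements
  attached to inner and outer loops. It also shows that every branch
  is locally a monomial in the entries of $Z$ over $\Omega_\infty$, or
  in the quantities~\eqref{eq:inner} over $\Omega_0$. These have the
  required local behavior.
\end{proof}

We will use two particular elements of $\Gamma$.
\begin{itemize}
\item An outer loop around infinity gives an element $\gamma_\infty$
  which permutes each family cyclically. In particular, the members of
  a family are branches of the same function.
\item The monodromy of $h_\Sigma$ is transitive since $\Sigma$ is
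  connected, while outer loops preserve the colors of the points of the
  fiber. So some inner loop sends $n_0\geq1$ black points to white
  points. Let $\gamma_0$ be the corresponding element. Exactly $n_0$ of
  the first $a$ entries of $\gamma_0Z$ are of the form $G/y_j$.
\end{itemize}

Now take $w(h):=w_1(h)$. The relation $\ha(1/w)=h$
is~\eqref{eq:param}. All the branches of $w'/w$ lie in the span of the
logarithmic derivatives of the $a+b+e+1$ entries of $Z$. After
eliminating $1/h$, the identities~\eqref{eq:prod} give two independent
linear relations between these. So the branches span a space of
dimension at most $a+b+e-1$. The monic differential equation with this
space of solutions is obtained from Wronskians. Its coefficients are
single-valued with finitely many poles, and are meromorphic at
infinity, hence rational. It is Fuchsian because all its solutions have
Puiseux expansions. This proves the second half of
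Theorem~\ref{thm:main}(iv).

\section{The algebraic and the non-D-finite cases}
\label{sec:dich}

\paragraph{The case $1/a+1/b+1/e>1$.}
The group $\mathcal W$ is generated by $\mathsf r$ and by the adjacent
transpositions of the three families. The involution $\mathsf r$
commutes with those which fix $x_1,y_1,w_1$. Its product with the
transposition of $x_1$ and $x_2$ has order three, as one sees in the
variables~\eqref{eq:inner}. By the symmetry of~\eqref{eq:refl}, the
same holds in the two other families. Hence $\mathcal W$ is a quotient
of the Coxeter group whose diagram is a central node with three legs,
having $a-1$, $b-1$ and $e-1$ further nodes. Under our assumption this
diagram is of type $\mathsf A$, $\mathsf D$ or $\mathsf E$, so the
group is finite~\cite[Chapter~2]{Hum}. By Proposition~\ref{prop:mono},
the entries of $Z$ are algebraic functions of $h$. Therefore $A(w)$ is
algebraic for all admissible weights.

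To prove (i), choose admissible weights which are algebraically
independent over $\Q$. Let $\Bbbk\subset\C$ be the algebraic closure of
$\Q(\mathcal B,p_a,q_b)$. We use the fact that a finite cover of the
projective line, branched only over points of $\Bbbk\cup\{\infty\}$, is
defined over $\Bbbk$~\cite[Section~4.6]{Sza}. On the cover defined by
$Z$, the functions $x_1$, $y_1$ and $\Pi$ have divisors supported above
$0$ and $\infty$, hence defined over $\Bbbk$. So each of them is a
constant multiple of a function defined over $\Bbbk$. The constants lie
in $\Bbbk$, because
\begin{equation}
  \label{eq:lead}
  x_1\sim(h/p_a)^{1/a},\qquad y_1\sim(h/q_b)^{1/b},\qquad\Pi\to1\qquad(h\to\infty).
\end{equation}
Thus all the branches of these three functions are algebraic over
$\Bbbk(h)$. Some $G/y_j$ is a branch of $x_1$, so $G$ and $w_1=\Pi/G$
are algebraic over $\Bbbk(h)$ too.

It follows that the inverse functions $\hb,\hw,\ha$ satisfy polynomial
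equations over $\Bbbk$. As $\Bbbk$ is algebraically closed, their
Laurent coefficients lie in $\Bbbk$. In particular $\Bbbk$ contains the
$a+b+e+1$ weights. But by~\eqref{eq:count} its transcendence degree is
at most $a+b+e+1$. Hence $\Bbbk$ is algebraic over $\Q(t,p,q,g)$.

So there is a nonzero polynomial $P$ over $\Q$ such that
$P(t,p,q,g,w,A(w))=0$ at the chosen weights, for all small $w$. Almost
all weights are algebraically independent, and there are countably many
polynomials. One $P$ therefore works on a set of weights of positive
measure, hence identically. This proves (i).

\paragraph{The case $1/a+1/b+1/e\leq1$.}
Taking logarithms, we let $\mathcal W$ act linearly on vectors
$v=(\xi;\eta;\omega;\sigma)$ with $a+b+e+1$ entries. The involution
$\mathsf r$ adds $\sigma-\xi_1-\eta_1-\omega_1$ to each of
$\xi_1,\eta_1,\omega_1,\sigma$. The action preserves the linear forms
\begin{equation}
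  \label{eq:inv}
  \sum_i\xi_i-\sigma,\qquad\sum_j\eta_j-\sigma,\qquad\sum_k\omega_k-\sigma,
\end{equation}
and the quadratic form
$Q(v)=\sum\xi_i^2+\sum\eta_j^2+\sum\omega_k^2-\sigma^2$. It also
preserves the cone of real vectors with $Q\leq0$ and $\sigma>0$. Indeed,
for such a vector the Cauchy--Schwarz inequality gives
\[
  \sigma(\mathsf rv)=2\sigma-\xi_1-\eta_1-\omega_1\geq(2-\sqrt3)\,\sigma>0 .
\]
Our assumption says that this cone contains the vector
\[
  v_*:=\left(\tfrac1a,\ldots,\tfrac1a;\ \tfrac1b,\ldots,\tfrac1b;\ \tfrac1e,\ldots,\tfrac1e;\ 1\right).
\]

Choose a path from $h_0$ to $0$ in $\Omega_0$ which avoids
$\mathcal B\setminus\{0\}$ and the disk $|h-1|\leq1/2$. Let $\nu$ be the
vector of the leading exponents of $Z$ as $h\to0$ along this path. The
exponents of the branch $\gamma Z$ are then $\gamma\nu$. Let
$f(\gamma):=\sigma(\gamma\nu)$ be the exponent of the corresponding
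branch of $\Pi$.

\begin{lem}
  \label{lem:inf}
  The function $f$ takes infinitely many values on $\Gamma$.
\end{lem}

\begin{proof}
  Along the path, the points of the fiber keep their colors. So the
  $x_i$ and $y_j$ have exponent $0$, while $G$ has exponent $1$.
  By~\eqref{eq:prod} we have $\sigma(\gamma_0\nu-\nu)=n_0$. The
  forms~\eqref{eq:inv} vanish on $\gamma_0\nu-\nu$, so the average of
  this vector under the powers of $\gamma_\infty$ is $n_0v_*$. With
  $M=abe$, we get for every $\gamma\in\Gamma$
  \begin{equation}
    \label{eq:drift}
    \frac1M\sum_{k=1}^M\Big(f(\gamma\gamma_\infty^k\gamma_0)-f(\gamma\gamma_\infty^k)\Big)
    =n_0\,\sigma(\gamma v_*)>0 .
  \end{equation}

  Suppose that $f$ takes finitely many values. Its right translates
  belong to the finite-dimensional space of functions
  $\gamma\mapsto\sigma(\gamma v)$. A function in this space is
  determined by its values on a fixed finite set, so $f$ has finitely
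  many right translates. The group $\Gamma$ permutes them, hence $f$
  factors through a finite quotient of $\Gamma$.
  Summing~\eqref{eq:drift} over this quotient gives $0>0$, a
  contradiction.
\end{proof}

By~\eqref{eq:prod}, each branch of $\Pi$ is $\pm h/\kappa$ times a
product of $e$ branches of $w(h)$. So $w(h)$ has branches
$w\sim Ch^\alpha$ at $h=0$ for infinitely many nonzero rational numbers
$\alpha$.

Suppose that $A(w)$ is D-finite. By~\eqref{eq:param}, so is the inverse
function $h(w)$. By analytic continuation, its differential equation is
satisfied by the inverse of every branch of $w(h)$. This equation then
has Puiseux series solutions with infinitely many different leading
exponents $1/\alpha$, at $w=0$ or at $w=\infty$. Such solutions are
linearly independent, which is absurd. This completes the proof of
(iv). Part (ii) follows, since a differential equation for the formal
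series would specialize to a nontrivial one for generic admissible
weights.

\begin{rem}
  The same arguments apply to $x_1$ and $y_1$. So the series $\hb$ and
  $\hw$, which correspond to monochromatic boundaries, obey the same
  dichotomy as $A(w)$.
\end{rem}

\section{The case of $m$-constellations}
\label{sec:const}

We now prove Theorem~\ref{thm:const}. Its first list consists of the
solutions of $\frac1m+\frac1{md}+\frac1e>1$, so the first statement
follows from Theorem~\ref{thm:main}(iv).

Counting black and white sides shows that $\hb$ and $\hw$ are series in
$x^m$ and $y^m$. So the $x_i$ have a common $m$-th power $X$, and the
$m$-th powers of the $y_j$ take $d$ values $Y_1,\ldots,Y_d$.
By~\eqref{eq:prod} we have $\Pi=p_mX/h$.

\begin{rem}
  For $g=0$ we have $G=h$, hence $w=p_mx^m/h^2$ and $A=1-p_mx^m/h$,
  with $h=\hb(x)$. These are the relations from which the rational
  parametrization is read off in~\cite[Section~4]{BC}.
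\end{rem}

For $e=1$ the weight $g_1$ only amounts to a factor $1/(1-g_1)$ per
edge, so a rational parametrization is given by~\cite[Theorem~1]{BC}.
We now assume $e\geq2$, and compute the genus in the algebraic cases.
By~\eqref{eq:param}, the curve $(w,A(w))$ is birational to the Riemann
surface of $w(h)$.

Let $\Sigma'$ be the quotient of $\Sigma$ by the rotations
$(x,y)\mapsto(\zeta x,y/\zeta)$, $\zeta^m=1$. On this sphere, $h$ has
two poles, of orders $1$ and $d$, and $d+1$ other critical points. So
$|\mathcal B|\leq d+e$. There are $d+e+2$ free weights. By
Corollary~\ref{cor:imm} in Appendix~\ref{sec:rigid}, for a dense open
set of weights, $\mathcal B$ consists of exactly $d+e$ nonzero points.
We assume this from now on. Each point of $\mathcal B$ then comes from
one simple critical point.

An inner loop permutes $X,G^m/Y_1,\ldots,G^m/Y_d$ like the fiber in
$\Sigma'$. The transposition $\mathsf r'$ of the first two multiplies
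$X,Y_1,w_1,\Pi$ by
\[
  \lambda':=\frac{G^m}{XY_1}=\frac{\Pi^m}{w_1^mXY_1}.
\]
Choose generators of the fundamental group of $\C\setminus\mathcal B$
which are inner or outer loops, each around one point of $\mathcal B$.
Those coming from $\Sigma'$ act by $d+1$ transpositions, which generate
a transitive subgroup of $S_{d+1}$, hence all of it. The others act by
$e-1$ transpositions of the $w_k$. These generate $S_e$: they are the
monodromy of the $e$-sheeted cover in which the sheet $c_1$ is extended
trivially over $\Omega_0$, and this cover has an $e$-cycle at infinity.
So the monodromy group is generated by the adjacent transpositions of
the $Y_j$, by $\mathsf r'$, and by the adjacent transpositions of the
$w_k$.

On the lattice of monomials, these generators are reflections, with
roots $Y_j/Y_{j+1}$, $\lambda'$ and $w_k/w_{k+1}$. The reflection
$\mathsf r'$ multiplies $Y_1/Y_2$ and $w_1/w_2$ by $\lambda'$. The two
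corresponding transpositions multiply $\lambda'$ by $Y_1/Y_2$ and by
$(w_1/w_2)^m$. Thus the Dynkin diagram is a path made of $d$ long nodes
followed by $e-1$ short nodes, the two parts being joined by an
$m$-fold edge. In the algebraic cases it is of finite type, and the
monodromy group is its Weyl group.

The monomial $w_e$ is fixed by all the simple reflections except the
last one. So its orbit is that of the last fundamental weight. Distinct
monomials in this orbit give distinct functions of $h$. Otherwise, the
elements of the root space with vanishing logarithmic derivative would
form a nonzero invariant subspace, hence the whole space by
irreducibility. But $w_1/w_2$ has exponent $-2$ at $h=0$, and is not
constant.

Let $n$ be the size of the orbit. Let $n_l$ and $n_s$ be the numbers of
$2$-cycles of a long and of a short reflection acting on it. Let
$n_\infty$ be the number of cycles of $\gamma_\infty$, which is
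conjugate to the product of the simple reflections other than
$\mathsf r'$. The Riemann--Hurwitz formula reads
\[
  2\,\mathrm{genus}-2=(d+1)n_l+(e-1)n_s-n-n_\infty,
\]
and we find the following values.
\[
  \begin{array}{c|c|c|c|c|c|c|c}
    (m,d,e)&\text{type}&\text{orbit}&n&n_l&n_s&n_\infty&\text{genus}\\\hline
    (2,1,e)&\mathsf C_e&\pm\text{ basis vectors}&2e&1&2&2&0\\
    (2,2,2)&\mathsf B_3&\{\pm\}^3&8&2&4&4&0\\
    (2,d,2),\ d\geq3&\mathsf B_{d+1}&\{\pm\}^{d+1}&2^{d+1}&2^{d-1}&2^d&\leq2^d&\geq1\\
    (2,2,3)&\mathsf F_4&\text{short roots}&24&6&9&6&4\\
    (3,1,2)&\mathsf G_2&\text{short roots}&6&2&3&3&0
  \end{array}
\]
In type $\mathsf B_{d+1}$, the element $\gamma_\infty$ rotates $d$ signs
and flips the remaining one. So it has no fixed point, which gives the
bound on $n_\infty$. This proves Theorem~\ref{thm:const}.

\section{Eulerian triangulations with alternating quadrangles}
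\label{sec:tri}

In this section we prove Theorem~\ref{thm:tri}. Fix a transcendental
number $g$ and let $t\neq0$ be small. After the
rescaling~\eqref{eq:scaling}, which divides $h$ by $t$, the weights are
admissible. On $\Sigma'$, the function $h$ has degree two, hence two
distinct critical values. They lie in the disk $|h/t-1|\leq1/2$, since
any other point has one black and one white preimage. The critical
value $\beta$ of $\ha$ tends to $1/(4g)$ as $t\to0$. So
Section~\ref{sec:const} applies, and the Riemann surface of $w(h)$ is a
sphere with six sheets.

Here $\Pi=X/h=Y_1/h=hw_1w_2/g$ and $G=hw_2/g$. Put $u_k:=ghw_k$. Then
$\mathsf r'$ is $(u_1,u_2)\mapsto(u_2/u_1,u_2)$, and the other
reflection exchanges $u_1$ and $u_2$. The branches of $u=ghw$ form two
blocks
\[
  \{u_1,\ u_2/u_1,\ 1/u_2\},\qquad\{1/u_1,\ u_1/u_2,\ u_2\},
\]
which are preserved by the first reflection and exchanged by the
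second. Their exponents at $h=0$ are $-1,2,-1$ and $1,-2,1$. At
infinity, $u_1\sim-u_2$ is of order $h^{1/2}$.

Hence the sphere carries the involution $(h,u)\mapsto(h,1/u)$. It also
carries a function $v$ proportional to $\sqrt{\beta-h}$, whose sign
distinguishes the blocks, and which is odd under the involution. Above
$h=\infty$ there are three points, where $u=\infty,0,-1$. Let $\zeta$
be the coordinate which takes the values $0,\infty,-1$ at these points.
The involution is then $\zeta\mapsto1/\zeta$, and we can normalize $v$
so that
\[
  v=\frac1\zeta-\zeta+k\,\frac{1-\zeta}{1+\zeta}
\]
for some constant $k$. Let $\zeta=\rho$ be the double zero of $u$, and
put $v_0:=v(\rho)$. Comparing divisors, we find that $c=1/w=gh/u$ and
$h$ are given by
\begin{equation}
  \label{eq:ch}
  gc=-\Lambda f,\qquad f:=\zeta(v-v_0)^2\left(\frac{1-\rho\zeta}{1-\zeta/\rho}\right)^3,\qquad
  gh=\Lambda^2(v_0^2-v^2),
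\end{equation}
for some constant $\Lambda$. The factor $\Lambda^2$ comes from
$h\sim-gc^2$ at $\zeta=0$. The condition $u=-1$ at $\zeta=-1$ gives
$\Lambda=\rho^3/g$.

At $\zeta=0$ we have $h=\ha(c)=c-gc^2-t+O(1/c)$, that is
\[
  gt=\Lambda^2(v^2-v_0^2-f^2)-\Lambda f+O(\zeta).
\]
Now $v=\zeta^{-1}+k-(1+2k)\zeta+O(\zeta^2)$ and
$f=\zeta^{-1}+f_0+f_1\zeta+O(\zeta^2)$, with
\[
  f_0=2(k-v_0)+3(\rho^{-1}-\rho),\qquad
  2f_1=f_0^2-2(k-v_0)^2-4(1+2k)+3(\rho^{-2}-\rho^2).
\]
The coefficients of $\zeta^{-1}$ and $\zeta^0$ therefore give
\[
  \frac1{2\Lambda}=k\,\frac{1-3\rho}{1+\rho}-\frac1\rho+\rho,\qquad
  \frac{gt}{\Lambda^2}=-\frac{4\rho k^2}{(1+\rho)^2}-\frac{4k(1-2\rho^2)}\rho-\frac{2(1-2\rho^4)}{\rho^2}.
\]
Set $V:=-\rho/g$, $U:=2\Lambda k/(1+\rho)$ and $\zeta=gV^3s$. These two
equations become~\eqref{eq:UV}. Moreover $gV^3(v-v_0)=\ell(s)$ and
$2\Lambda v_0=\mu$. So~\eqref{eq:ch} reads $c=1/w(s)$ and
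$h=\ell(\mu-g\ell)$, which gives~\eqref{eq:tri}.

It remains to check that $(U,V)$ is the power series solution
of~\eqref{eq:UV}. As $g$ is transcendental, the first equation excludes
$1+3gV=0$. So $t$ is a rational function of $V$, with
$t\sim\frac{20}3g^5V^8$ at infinity, and $V$ stays bounded as $t\to0$.
Also $\mu^2=4g\beta\to1$. Hence any limit point $(U,V)$
solves~\eqref{eq:UV} with $t=0$, and satisfies $(1+2r)U\in\{0,1\}$,
where $r:=gV$. If $V\neq0$, there are three cases.
\begin{itemize}
\item If $U=0$, then $2r^4=1$ and $2rV(1-r^2)=-1$.
\item If $r=-1/2$, then $U=3V/2-2$, and $V$ is a root of a polynomial
  over $\Q$ with constant term $4$.
\item If $U=1/(1+2r)$, then $V=U/(2-2r^2)$, and $r$ solves the
  nontrivial equation
  $1-\frac{1-2r^2}{1+r}-\frac{r(1-2r^4)}{2(1-r^2)^2}=0$.
\end{itemize}
In each case $g=r/V$ would be algebraic. Therefore $V\to0$, and the
implicit function theorem identifies $(U,V)$ with the power series
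solution for small $t$. Each coefficient of~\eqref{eq:tri} in $s$ and
$t$ lies in $\Q[g]$, so the identity holds formally.
Theorem~\ref{thm:tri} is proved.

\section{Conclusion}
\label{sec:conc}

We have determined what becomes of the theorem of Bouttier and Carrance
when alternating faces are allowed in the bulk. Algebraicity persists
exactly when $1/a+1/b+1/e>1$, and for constellations the rational
parametrization persists in a short list of cases. The Fuchsian
parametrization and differential algebraicity hold for all degrees.

Several questions are left open. First, our obstruction to D-finiteness
concerns the variable $w$. We expect that the individual series $A_r$,
$r\geq1$, are not D-finite either when $1/a+1/b+1/e\leq1$, but we have
not proved it. Second, our statements about numerical weights assume
that they are admissible. This leaves aside the critical points, as
well as the $ABAB$ model of~\cite{KZ}, in which the faces of degree two
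do not have small weights. Finally, it would be interesting to treat
higher genera, and to explain Theorem~\ref{thm:tri} bijectively.

\appendix

\section{A rigidity lemma}
\label{sec:rigid}

Fix admissible weights. By a \emph{section} we mean a vector of germs
$(\xi;\eta;\omega;\sigma)$ at $h_0$ with the following properties. It
continues along all paths in $\C^*\setminus\mathcal B$, and has Puiseux
expansions at all points. Each inner or outer loop acts on it linearly,
by the element of $\mathcal W$ found in the proof of
Proposition~\ref{prop:mono}. Values at infinity are taken along a path
in $\Omega_\infty$.

\begin{lem}
  \label{lem:rigid}
  Suppose that a section has no pole, even at infinity, and that its
  entries $\xi_1,\eta_1,\sigma$ vanish at infinity. Then it is zero.
\end{lem}

\begin{proof}
  The forms~\eqref{eq:inv} give single-valued bounded functions, hence
  constants. The entry $\sigma$ is holomorphic on
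  $\Omega_\infty\cup\{\infty\}$, and $\phi:=\sigma-\omega_1$ is
  holomorphic on $\Omega_0$. Inner loops permute the $\xi_i$ and the
  $\phi-\eta_j$ like the fiber of $h_\Sigma$. Outer loops permute the
  $\xi_i$ like the black points, and the $\eta_j$ like the white
  points. Hence $\xi_i=\xi(x_i)$ and $\eta_j=\eta(y_j)$, for
  holomorphic functions $\xi$ and $\eta$ on the black and white disks
  such that
  \begin{equation}
    \label{eq:glue}
    \xi(x)+\eta(y(x))=\phi(\hb(x))\qquad\text{on }\mathcal A .
  \end{equation}
  In the same way $\omega_k=\omega(c_k)$, for a function $\omega$ which
  is holomorphic on a domain containing $\{|c|\geq400\}\cup\{\infty\}$.

  Let $o_\xi,o_\eta,o_\omega,o_\phi$ be the diameters of the images of
  the disks $|x|\geq1/L$, $|y|\geq1/L$, $|c|\geq400$ and $|h|\leq L$
  under $\xi,\eta,\omega,\phi$. By the maximum principle, each diameter
  is attained on the boundary circle. By the Schwarz lemma, shrinking a
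  disk by a factor $r<1$ multiplies it by at most $2r$.
  Thus~\eqref{eq:glue} gives
  \[
    o_\xi\leq\frac4{L^2}\,o_\eta+\frac4L\,o_\phi,\qquad
    o_\eta\leq\frac4{L^2}\,o_\xi+\frac4L\,o_\phi,
  \]
  so that $o_\xi,o_\eta\leq8o_\phi/L$. On the circle $|c|=400$ we have
  $200<|\ha|<500$ and $\omega=\sigma(\ha)-\phi(\ha)$. Since
  $\sigma-\sum\xi(x_i)$ is constant, we get
  $o_\omega\leq a\,o_\xi+1000\,o_\phi/L$. Finally,
  $\phi-\sum_{k\geq2}\omega(c_k)$ is constant, so
  \[
    o_\phi\leq(e-1)\,o_\omega\leq\frac{(e-1)(8a+1000)}L\,o_\phi=\frac{e-1}e\,o_\phi .
  \]
  Hence all four functions are constant. The conditions at infinity
  give $\xi=\eta=\sigma=0$. Then $\phi=0$ by~\eqref{eq:glue}, and
  $\omega=0$.
\end{proof}

Now let the weights vary, some of them being possibly kept equal to
zero. Locally, the points of $\mathcal B$ are the roots of a monic
polynomial with holomorphic coefficients. So a dense open set of
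weights is covered by balls $\mathcal U$ on which the points of
$\mathcal B\cup\{0\}$ are holomorphic functions which never meet. On
such a ball, the monodromy and the leading exponents of $Z$ are
constant. The coefficients of its Puiseux expansions are holomorphic in
the weights, by Cauchy's formula. Therefore every derivative of
$\log Z$ of positive order, in $h$ or in the weights, is a section.

\begin{cor}
  \label{cor:imm}
  The functions $p_a$, $q_b$ and the nonzero points of $\mathcal B$
  define an immersion of $\mathcal U$. In particular, $\mathcal B$ has
  at least $\dim\mathcal U-2$ nonzero points.
\end{cor}

\begin{proof}
  Let $\partial$ be a tangent vector which annihilates these functions.
  Then $\partial\log Z$ has no pole, and by~\eqref{eq:lead} it
  satisfies the assumptions of Lemma~\ref{lem:rigid}. So
  $\partial Z=0$. Differentiating $\hb(x_1)=\hw(y_1)=\ha(c_1)=h$, we
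  get $\partial\hb=\partial\hw=\partial\ha=0$. Hence $\partial$
  annihilates all the weights.
\end{proof}

\section{Differential algebraicity}
\label{sec:dalg}

We prove Theorem~\ref{thm:main}(iii). Let all the weights vary in a
small ball $\mathcal U$ as above. By~\eqref{eq:count} and
Corollary~\ref{cor:imm}, $p_a$, $q_b$ and the points of $\mathcal B$
form a system of coordinates on $\mathcal U$. We write $\partial^I$ for
the derivatives in these coordinates at fixed $h$.

Among the derivatives $\partial_h^j\partial^I\log Z$ of positive order,
choose a maximal family $v_1,\ldots,v_n$ whose values at a generic
point are linearly independent, starting with $v_1=\partial_h\log Z$.
The locus where they become dependent does not depend on the branch. It
is defined by the vanishing of minors, which have Puiseux expansions
everywhere. After passing to a smaller ball, it therefore consists of
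finitely many values of $h$, holomorphic in the weights. Let
$\mathcal P$ consist of these values, of the points of $\mathcal B$,
and of $0$ and $\infty$. We may assume that the points of $\mathcal P$
never meet, and we fix a path to each of them. Let $K$ be the field of
meromorphic functions on $\mathcal U$.

Any derivative of $\log Z$ of positive order can be written uniquely as
$\sum r_iv_i$. The $r_i$ are single-valued by uniqueness, and
meromorphic on $\mathcal U\times(\C\cup\{\infty\})$ by Cramer's rule.
So they belong to $K(h)$, and their poles are in $\mathcal P$. In
particular $\partial_hv_i=\sum_jr_{ij}v_j$ with $r_{ij}\in K(h)$. Hence
each entry of $v_i$ satisfies a linear differential equation over
$K(h)$, and the coefficients of its expansion at a point of
$\mathcal P$ satisfy a linear recurrence with polynomial coefficients.
It follows that a finitely generated extension $K_0\subset K$ of $\C$
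contains all these coefficients. We enlarge it so that it contains also
$p_a$, $q_b$, the finite points of $\mathcal P$, the coefficients of
the $r_{ij}$, and the leading coefficients of $Z$ at infinity.

At $\beta\in\mathcal B$, write
$\log Z=\sum_{k\geq0}z_{\beta,k}(h-\beta)^k$, with rational exponents
$k$. For $k>0$ the entries of $z_{\beta,k}$ lie in $K_0$, as they can
be read on $v_1$.

\begin{lem}
  For $|I|\geq1$, we have $\partial^I\log Z\in\sum_iK_0(h)v_i$, and the
  entries of all the $\partial^Iz_{\beta,k}$ lie in $K_0$.
\end{lem}

\begin{proof}
  We use induction on $|I|$. Since $\beta$ is one of the coordinates,
  the expansion of $\partial^I\log Z$ at $\beta$ differs from
  $\sum_k(\partial^Iz_{\beta,k})(h-\beta)^k$ by terms whose
  coefficients are rational multiples of $\partial^Jz_{\beta,k}$, with
  $|J|<|I|$ and $k>0$. So its polar part has coefficients in $K_0$. At
  the other points of $\mathcal P$ there is no polar part.
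  By~\eqref{eq:lead}, the entries $\xi_1,\eta_1,\sigma$ of
  $\partial^I\log Z$ have limits in $\C(p_a,q_b)$ at infinity.

  Write $\partial^I\log Z=\sum r_iv_i$, where the $r_i$ have
  denominators in $K_0[h]$. Apply a $K_0$-linear projection $K\to K_0$
  to the coefficients of their numerators. We get a vector
  $v\in\sum K_0(h)v_i$, whose expansions at the points of $\mathcal P$
  are the projections of those of $\partial^I\log Z$. For generic
  weights, the difference $v-\partial^I\log Z$ thus satisfies the
  assumptions of Lemma~\ref{lem:rigid}, and is zero. This is the first
  claim. Expanding at $\beta$ gives the second.
\end{proof}

Let $\mathcal F$ be the field generated over $K_0$ by $h$ and by the
entries of $Z,v_1,\ldots,v_n$. It is finitely generated over $\C$. By
the lemma, it contains all the derivatives of $Z$. It also contains the
coefficients of $Z$ at infinity, together with all their derivatives.
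By reversion of series, the same is true of the weights and of the
$A_r$.

So the differential field generated by $h$, $Z$, the weights and the
$A_r$ has finite transcendence degree over $\C$. It contains $w=w_1$
and, by~\eqref{eq:param}, it contains $A(w)$. The weights and $w$ form
another system of local coordinates, so by the chain rule this field is
stable under differentiation with respect to them. The successive
derivatives of $A(w)$, or of $A_r$, in any one variable are therefore
algebraically dependent. This proves (iii).

\end{document}
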